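# The limit functions of first-order sentences on sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a first-order sentence $A$ and an irrational $\alpha>0$, the probability that $G(n,n^{-\alpha})$ satisfies $A$ tends to a limit $f_A(\alpha)\in\{0,1\}$. In 2000 Spencer and Tardos asked which functions arise as $f_A$. They gave four necessary conditions and left their sufficiency open. We prove sufficiency, which gives a complete characterization. The main tool is an iterated form of Gunatilleka's construction of essential minimal pairs.

## 1. Introduction

Shelah and Spencer [SS] proved that
$$f_A(\alpha)=\lim_{n\to\infty}\Pr[G(n,n^{-\alpha})\models A]$$
exists and equals $0$ or $1$ for every first-order sentence $A$ about graphs and every irrational $\alpha>0$. We determine all functions $f_A$.

For $t\ge0$ let
$$\Gamma(t)=\{a/b:\ a,b\text{ positive integers},\ (a-1)/b\le t\}.$$
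For each $\eta>0$, only finitely many members of $\Gamma(t)$ exceed $t+\eta$. The members $(\lfloor bt\rfloor+1)/b$ approach $t$ from above, and a positive rational $t$ lies in $\Gamma(t)$. So for $x\in(0,1]$ we may define
$$\tau_0(x)=0,\qquad \tau_{j+1}(x)=\max\big(\Gamma(\tau_j(x))\cap(0,x]\big).$$

Consider the following conditions on a function $f$ from the positive irrationals to $\{0,1\}$.

- **(D)** $f$ is constant on $(0,\eta)$ for some $\eta>0$.
- **(S)** $f$ is constant on $(2,\infty)$, on each interval $(1+\frac1{j+1},1+\frac1j)$ with $j\ge1$, and on $(1,1+\eta)$ for some $\eta>0$.
- **(L)** For some $k$, the value $f(\alpha)$ for $\alpha\in(0,1)$ depends only on $\tau_k(\alpha)$.

Under (L), $f$ has a constant value $f^-(x)$ immediately to the left of each $x\in(0,1]$, by Lemma 3 below.

- **(C)** The language $\{0^a1^b: 1\le a\le b,\ f^-(a/b)=1\}$ belongs to the polynomial hierarchy PH.

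**Theorem 1.** *A function $f$ equals $f_A$ for some first-order sentence $A$ if and only if it satisfies (D), (S), (L) and (C).*

Call $x$ a *jump* of $A$ if $f_A$ is not constant on any neighbourhood of $x$.

**Corollary 2.** *A set $S\subseteq(0,1)$ consists of jumps of a single sentence if and only if $S$ is bounded away from $0$ and there is a $k$ with $\tau_k(x)=x$ for all $x\in S$.*

### Previous results and what is new

The best previous result is due to Spencer and Tardos [ST]. They posed the problem and added a number-theoretic condition and a complexity condition to the two elementary necessary conditions. They expressed the hope of proving sufficiency in a later paper. I know of no published proof.

Related constructions concern particular sentences. Spencer [Sp1] found a sentence for which the zero-one law fails at infinitely many exponents. Zhukovskii [Z] achieved this with quantifier depth five, and Matushkin and Zhukovskii [MZ] showed that the least number of quantifier alternations needed is three.

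**The new result is the sufficiency direction of Theorem 1**, for the whole range of $\alpha$. The conditions and their necessity should be credited to [ST]. I have not been able to compare my formulation with the full text of that paper. Section 7 therefore proves necessity for the conditions exactly as stated here, and no result of [ST] is assumed.

### Method

Extending work of Laskowski [L], Gunatilleka [G] constructs *essential minimal pairs*: extensions of very small negative rank whose proper parts all have nonnegative rank. He spreads relations of several weights greedily along a path. He also pads a structure with copies of such a pair to use up its rank.

As $\alpha$ varies, the pairs we need have unbounded size, so a sentence cannot list their vertices. Our observation is that an essential minimal pair can itself serve as a relation of very small weight. We iterate the greedy construction, each time attaching earlier pairs to a core of *bounded* size. The results remain definable by one formula. Padding then gives second-order quantification over sets whose size is any fixed power of the reciprocal weight.

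We also use the evenly distributed chords of Ruciński and Vince [RV], and the coding of a relation by a witness vertex from [SS].

## 2. Preliminaries

### The approximations

For irrational $\alpha\in(0,1)$ write $\tau_j=\tau_j(\alpha)=p_j/q_j$ in lowest terms, and put $\varepsilon_j=q_j\alpha-p_j>0$. The $\tau_j$ increase strictly. The inequality defining $\Gamma(t)$ is preserved when a fraction is reduced.

**Lemma 3.**

(a) *$\tau_k(x)$ determines $\tau_j(x)$ for all $j\le k$.*

(b) *For each $x\in(0,1]$, $\tau_k$ is constant on some interval $(x-\eta,x)$. If $\tau_k(x)<x<1$, then $\tau_k$ is constant near $x$, and $\tau_{k+1}$ is constant on some interval $[x,x+\eta)$.*

(c) *For irrational $\alpha\in(0,1)$,*
$$\varepsilon_{j+1}<\varepsilon_j<1,\qquad q_{j+1}(\alpha-\tau_j)\le2,\qquad \alpha-\tau_j\le2(\tau_{j+1}-\tau_j).$$

*Proof.* (a) For $k\ge1$, induction on $j\le k$ gives $\tau_j(x)=\tau_j(\tau_k(x))$.

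(b) Use induction on $k$. If $t<x$, then some neighbourhood of $x$ contains no member of $\Gamma(t)$ except possibly $x$. Moreover, $x\in\Gamma(\tau_j(x))$ exactly when $\tau_{j+1}(x)=x$. These two facts give each inductive step.

(c) Put $g=p_{j+1}-q_{j+1}\tau_j\in(0,1]$. If $q_{j+1}\le q_j$, then clearly $\varepsilon_{j+1}<\varepsilon_j$. Otherwise
$$\frac{p_{j+1}-p_j}{q_{j+1}-q_j}=\tau_j+\frac{g}{q_{j+1}-q_j}$$
lies in $\Gamma(\tau_j)$ and exceeds $\tau_{j+1}$. It therefore exceeds $\alpha$, which again gives $\varepsilon_{j+1}<\varepsilon_j$. Also $\varepsilon_0=\alpha<1$.

Next, $q_{j+1}(\alpha-\tau_j)=\varepsilon_{j+1}+g\le2$.

Finally, let $n\ge2$ be least with $1/n\le\varepsilon_j$. Then $\tau_j+1/(nq_j)$ lies in $\Gamma(\tau_j)$ and is at most $\alpha$, while $1/n\ge\varepsilon_j/2$. ∎

### The generic graph

Fix an irrational $\alpha\in(0,1)$. For finite vertex sets in a graph, let $e(X)$ be the number of edges inside $X$, and put
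$$\delta(X)=|X|-\alpha e(X),\qquad \delta(Y/X)=\delta(X\cup Y)-\delta(X).$$
If $X\subseteq X'$ and $Y\cap X'=\emptyset$, then $\delta(Y/X')\le\delta(Y/X)$. A finite set $X$ is *closed* in a graph if $\delta(Y/X)\ge0$ for all finite $Y$ in that graph.

By Baldwin–Shi [BSi] and Baldwin–Shelah [BSe] (see also [L]), there is a countable graph $M=M_\alpha$ with the following properties.

- **(M1)** $\delta(X)\ge0$ for all finite $X\subseteq M$.
- **(M2)** Every finite set lies in a finite closed set.
- **(M3)** Suppose $X$ is closed in $M$ and is also a closed induced subgraph of a finite graph $B$. Then $B$ embeds in $M$ over $X$ as a closed induced subgraph.
- **(M4)** $M\models A$ if and only if $f_A(\alpha)=1$.
- **(M5)** The theory of $M$ is stable. In particular, for each formula $\varphi(\bar x;\bar z)$, the finite sets shattered by its instances have bounded size.

We use two other classical theorems.

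- An isomorphism-closed class of finite relational structures is second-order definable if and only if it is in PH [F, St].
- Let $F$ have $v$ vertices and $e\ge1$ edges, with no subgraph of larger edge-to-vertex ratio. The probability that $G(n,n^{-\alpha})$ contains $F$ tends to $1$ for $\alpha<v/e$ and to $0$ for $\alpha>v/e$ [ER].

## 3. Links

Let $L$ be a finite graph with three distinguished, pairwise nonadjacent vertices of degree one, called *roots*. The other vertices form its *interior* $I$. For $Z\subseteq V(L)$ put
$$\operatorname{rk}(Z)=|Z\cap I|-\alpha e(Z).$$
We call $L$ a *link* if $\operatorname{rk}(V(L))<0$ and $\operatorname{rk}(Z)>0$ for every proper subset $Z$ that meets $I$. This is our version of an essential minimal pair.

The *weight* of $L$ is $\omega=-\operatorname{rk}(V(L))$, and its *type* is $(|I|,e(L))$. Deleting a root shows that $\omega<\alpha$. In particular, $\delta\ge0$ on all subsets of a link.

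A *triple* is a set of three vertices. To *attach* $L$ to a triple, identify the roots with the triple and add a new disjoint interior. If links $L_i$ are attached to a graph $G$, then every vertex set $Z$ of the resulting graph satisfies
$$\delta(Z)=\delta(Z\cap G)+\sum_i\operatorname{rk}(Z\cap L_i).\tag{1}$$
A link contained in $Z$ contributes minus its weight. Every other link contributes a nonnegative amount, which is positive if $Z$ meets its interior.

**Lemma 4 (assembly).** *Let $h,e$ be positive integers with $e\ge h+3$ and $h>2\lceil e/h\rceil$, and let $0<\theta<\alpha/h^2$. Take a finite, possibly empty, list of links, each of weight at most $\theta$, with total weight $w$. Put $\Delta=h-\alpha e-w$.*

(i) *Suppose $-\theta\le\Delta<0$ and every listed weight exceeds $-\Delta$. Then the links can be attached to a graph with three roots, $h$ other vertices and $e$ edges so that the result is a link of weight $-\Delta$.*

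(ii) *Suppose $\Delta\ge0$. Then the links can be attached to a graph with $h$ vertices and $e$ edges so that $\delta\ge0$ on all subsets of the result.*

*Proof.* Take the vertex set $\mathbb Z_h$, and put
$$n_i=\lfloor ie/h\rfloor-\lfloor(i-1)e/h\rfloor\ge1.$$
Join $i$ to $i+1,\dots,i+n_i$, and say that $i$ *owns* these edges. Since $2n_i<h$, this gives $e$ distinct edges. In case (i), choose three edges not of the form $\{i,i+1\}$ and redirect them from their owners to three new roots.

Process the links one at a time. Assign each to a vertex $i$ whose total assigned weight is currently least, and attach it to $\{i,i+1,i+2\}$. Every vertex is assigned weight at most $w/h+\theta$.

For a vertex set $Z$, let $g(Z)$ be its number of non-root vertices minus $\alpha e(Z)$. Put $S=Z\cap\mathbb Z_h$.

Suppose $S$ is nonempty and proper. An arc of $m$ consecutive vertices owns at most $me/h+1-1/h$ edges. For each maximal arc of $S$, the edge from its last vertex to the next vertex leaves $Z$. So $Z$ contains at most $|S|e/h-1/h$ of the $e$ edges. By (1),
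$$g(Z)\ge\frac{|S|}{h}\Delta+\frac\alpha h-|S|\theta\ge\frac\alpha h-h\theta>0.$$

If $S=\emptyset$, then (1) gives $g(Z)\ge0$, strictly if $Z$ has a non-root vertex.

If $S=\mathbb Z_h$, then $g(Z)$ is at least $\Delta$, plus $\alpha$ for each missing root, plus the weight of each link not contained in $Z$. In case (ii) this is nonnegative. In case (i) it is positive unless $Z$ is the whole graph, for which $g(Z)=\Delta$. ∎

The edge count also shows that the graph on $\mathbb Z_h$, without roots or links, has no denser subgraph. Every rational in $(0,1)$ occurs as $h/e$.

A *copy of $L$ on a triple* $T\subseteq M$ is the image of the interior under an injective homomorphism $L\to M$ that maps the roots onto $T$. Let $\operatorname{Cop}_L(T)$ be the union of these copies.

**Lemma 5.** *If $T\subseteq X$ and $X$ is closed in $M$, then $\operatorname{Cop}_L(T)\subseteq X$. In particular, $\operatorname{Cop}_L(T)$ is finite.*

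*Proof.* Suppose a copy $C$ is not contained in $X$. The preimage $Z$ of $X$ is a proper subset of $V(L)$, so $\delta(C/X)\le-\omega-\operatorname{rk}(Z)<0$, a contradiction. Finiteness follows from (M2). ∎

**Lemma 6 (planting).** *Let $X$ be closed in $M$, and let $N$ be a finite set of new isolated vertices. Form $B$ by attaching finitely many links, all isomorphic to $L$, to triples of $X\cup N$ that meet $N$. Suppose the weight of each link can be distributed among its roots in $N$ so that every vertex receives at most $1$ in total.*

*Then $B$ embeds over $X$ as a closed induced subgraph of $M$. After this identification:*

(i) *If a triple $T\subseteq X\cup N$ meets $N$, the copies of $L$ on $T$ are exactly the interiors attached to $T$.*

(ii) *If $x\in N$, $a\in X$, $y\in B$, and $\{x,y,a\}$ carries two disjoint copies of $L$, then $y\in X\cup N$.*

*Proof.* For $X\subseteq Z\subseteq B$, the links contained in $Z$ have total weight at most $|Z\cap N|$. By (1), $X$ is closed in $B$, so (M3) applies.

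Let $C$ be a copy on a triple $T\subseteq B$. By Lemma 5, $C\subseteq B$. Suppose $C$ meets an interior $I'$ attached to $T'$, and that $I'\cap T=\emptyset$. We claim that $C=I'$ and $T=T'$.

Put $Y=C\cap I'$, and let $m$ be the number of edges of the embedded $L$ that meet $Y$. Removing $Y$ from that embedded link leaves a set of nonnegative rank, so $|Y|-\alpha m\le-\omega$. All $m$ edges belong to the attached link on $I'\cup T'$. Thus $(C\cup T)\cap(I'\cup T')$ has negative rank in the attached link, and must be all of it. Since $|C|=|I'|$, the claim follows.

A copy on a triple of $B$ containing $x\in N$ contains a neighbour of $x$, so it meets an attached interior. This proves (i).

In (ii), the two copies contain different neighbours of $x$. Since roots have degree one, these neighbours lie in different attached interiors. One of those interiors misses $y$, and the claim applies to it. ∎

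## 4. Uniform coding

Let $\Omega\subseteq(0,1)$ be a set of irrationals. From now on, **formulas are independent of $\alpha\in\Omega$, while their parameters may depend on $\alpha$.**

- A collection of relations on the graphs $M_\alpha$ is *uniformly definable* if one formula defines every member, with suitable parameters. Finitely many cases can be combined in one formula by using equalities between extra parameters as switches.
- A function $K:\Omega\to[1,\infty)$ is *codable* if, for every $s$ and every uniformly definable collection of finite sets $U\subseteq M_\alpha$, the relations $R\subseteq U^s$ with $|R|\le K(\alpha)$ form a uniformly definable collection. Taking unions shows that $CK$ is then codable for every constant $C\ge1$.
- A family of links $(L_\alpha)_{\alpha\in\Omega}$ is *recognizable* if there is a formula $\kappa(w;\bar x,\bar z,\bar c)$ with the following property. For each $\alpha$ there is $\bar c$ such that, for every triple $\bar x$, the nonempty sets $\kappa(M_\alpha;\bar x,\bar z,\bar c)$, as $\bar z$ varies, are exactly the copies of $L_\alpha$ on $\bar x$.

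Formulas can thus quantify over copies of a recognizable link, and can define $\operatorname{Cop}_L(T)$ from $T$. A link whose graph does not depend on $\alpha$ is recognizable.

**Proposition 7.** *If $(L_\alpha)$ is recognizable and has weight $\omega=\omega(\alpha)$, then $\omega^{-d}$ is codable for every positive integer $d$.*

*Proof.* Fix $s$ and a uniformly definable collection of finite sets $U$. Relations of bounded size can be listed by parameters, so we may assume $\omega\le1/(16s)$. Put
$$n=\lfloor1/\omega\rfloor,\qquad b=\lfloor1/(2\omega)\rfloor\ge\omega^{-1/2}.$$
Since $d$ is arbitrary, it suffices to define the nonempty relations $R\subseteq U^s$ with $|R|\le b^d$. All copies below are copies of $L_\alpha$.

**Step 1: counting up to $2n$.** Let $P$ be a set of at most $2n$ unordered pairs from a finite set $F$. Choose a closed $X\supseteq F$ and two new vertices $z_1,z_2$. For each $\{u,u'\}\in P$, attach a link to one of the triples $\{z_i,u,u'\}$, using each $z_i$ at most $n$ times. By Lemma 6, for distinct $u,u'\in F$,
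$$\{u,u'\}\in P\iff\{z_1,u,u'\}\text{ or }\{z_2,u,u'\}\text{ carries a copy}.\tag{2}$$
Using pairs with one fixed additional vertex, we see that subsets of size at most $2n$ of uniformly definable finite sets are uniformly definable.

Planting $2n$ links on a triple $T$ of new vertices gives $|\operatorname{Cop}(T)|\ge2n$. So there are uniformly definable reference sets $S_m$ of every size $m\le2n$.

For any definable set $D$, we can now express $|D|=m$: for some $z_1,z_2$, the right side of (2) defines a bijection between $D\setminus S_m$ and $S_m\setminus D$. The number $m$ enters this formula only through parameters.

Say that $T$ has *multiplicity $m$* if it carries exactly $m$ copies and they are pairwise disjoint. For $m\le2n$ this is expressible too. We say that the copies are pairwise disjoint and that some coded $m$-element subset of $\operatorname{Cop}(T)$ meets each of them exactly once.

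**Step 2: planting a tree.** Put $\mu_0=s\omega$. For $0\le j<d$, let $m_j$ be the least integer such that
$$\xi_j:=\mu_j+m_j\omega-1>0,$$
and put $\mu_{j+1}=b\xi_j$. Inductively,
$$0<\xi_j\le\omega,\qquad 0<\mu_j\le\tfrac12,\qquad 2\le m_j\le2n.$$

Choose distinct vertices $a_0,\dots,a_{d-1},c_1,\dots,c_s$ outside $U$. Let $U^+$ consist of $U$ and these vertices, and take a closed $X\supseteq U^+$.

Let $N$ be the node set of a complete $b$-ary tree of height $d$, with leaves at height $0$. The tree is only an indexing device, and its edges are not graph edges. Label the leaves by tuples of $R$, using every tuple. Attach links as follows.

- For a leaf $y$ labelled $(u_1,\dots,u_s)$, attach one link to each triple $\{y,u_i,c_i\}$.
- For a node $y$ of height $j<d$ with parent $x$, attach $m_j$ links to $\{x,y,a_j\}$.

Give the weight of each link of the first kind to its leaf. Split the weight $m_j\omega$ of a bundle of the second kind by giving $1-\mu_j$ to $y$ and $\xi_j$ to $x$. The top node receives $\mu_d\le1/2$, and every other node receives exactly $1$. By Lemma 6 we may regard the resulting graph $B$ as closed in $M$.

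**Step 3: defining the tree.** We recursively define formulas $P_j(x,y)$ and sets $D_j(x,y)$. The formula $P_j(x,y)$ says the following.

1. The vertices $x,y$ are distinct and outside $U^+$, and $\{x,y,a_j\}$ has multiplicity $m_j$.
2. If $j=0$, then for each $i$ there is exactly one $u_i\in U$ such that $\{y,u_i,c_i\}$ carries a copy. In this case call the $s$ sets $\operatorname{Cop}\{y,u_i,c_i\}$ the *pieces*. If $j>0$, then exactly $b$ vertices $y'$ satisfy $P_{j-1}(y,y')$, and the pieces are the $b$ sets $D_{j-1}(y,y')$.
3. The pieces, the set $\{y\}$, and $\operatorname{Cop}\{x,y,a_j\}$ are pairwise disjoint and avoid $U^+\cup\{x\}$.

Let $D_j(x,y)$ be the union of the sets in item 3. By Step 1, all this is expressible uniformly.

*Claim: if $x\in B$ and $P_j(x,y)$ holds, then $y\in B$.*

Unfolding the definition gives a tree of height $j$ with top node $y$ and links as in Step 2, together with $m_j$ links on $\{x,y,a_j\}$. By item 3, its nodes and link interiors are mutually disjoint and avoid $U^+\cup\{x\}$. Let $V$ be their union. For $Z\subseteq V$, let $g(Z)$ be $|Z|$ minus $\alpha$ times the number of edges of these links inside $Z\cup U^+\cup\{x\}$.

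Distribute the weights as in Step 2. Every node in $V$ receives $1$, and $x$ receives $\xi_j$. So (1) gives $g(V)=-\xi_j$. If $y\notin Z$, then the links contained in $Z\cup U^+\cup\{x\}$ send all their weight to nodes of $Z$, so $g(Z)\ge0$. Hence $y\notin B$ would imply
$$\delta(V/B)\le g(V)-g(V\cap B)<0.$$
This contradicts the closedness of $B$ and proves the claim.

Now let $x\in N$ have height $j+1$. If $P_j(x,y)$ holds, then the claim and Lemma 6(ii) give $y\in X\cup N$. Lemma 6(i) then shows that $y$ is a child of $x$.

Conversely, induction on $j$ using Lemma 6(i) shows that every child $y$ of $x$ satisfies $P_j(x,y)$. Here $D_j(x,y)$ consists of the subtree at $y$ and the interiors of all links having a root in that subtree.

Let $y_d$ be the top node, used as a parameter. A tuple $\bar u\in U^s$ lies in $R$ if and only if there are $y_{d-1},\dots,y_0$ such that $P_j(y_{j+1},y_j)$ holds for all $j<d$ and each $\{y_0,u_i,c_i\}$ carries a copy. This is the required definition. ∎

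**Proposition 8.** *Fix finitely many recognizable families of links, a codable function $K$, and a constant $h$. For each $\alpha\in\Omega$, let $H_\alpha$ be obtained by attaching links from these families to a core graph with at most $h$ vertices. Suppose $|V(H_\alpha)|\le K(\alpha)$ and $\delta\ge0$ on all subsets of $H_\alpha$. Then:*

(i) *There are uniformly definable sets $H^*_\alpha\subseteq M_\alpha$ that induce graphs isomorphic to $H_\alpha$.*

(ii) *If the $H_\alpha$ are links, they form a recognizable family.*

*Proof.* For an $h$-tuple $\bar z$, let $U(\bar z)$ consist of its entries and all copies of the given links on triples of its entries. These sets are finite and uniformly definable. The image of any injective homomorphism $H_\alpha\to M_\alpha$ lies in $U(\bar z)$, where $\bar z$ lists the image of the core.

By (M3) with $X=\emptyset$, there is an induced copy $H^*_\alpha$ of $H_\alpha$. It is a subset of some $U(\bar z_0)$ and has size at most $K$. This proves (i).

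Every injective homomorphism $H^*_\alpha\to M_\alpha$ is a binary relation of size at most $K$ on some set $U(\bar z_0)\cup U(\bar z)$. So all these homomorphisms are defined by instances of one formula. Take $H^*_\alpha$ and its roots as given by parameters. It is then first-order to say that an instance defines an injective homomorphism on $H^*_\alpha$ that sends the roots onto a given triple, and to define the image of the interior. This proves (ii). ∎

## 5. A definable graph whose density locates $\alpha$

For a finite graph $W$ with at least one edge, put $\rho(W)=|W|/e(W)$. If $W\subseteq M_\alpha$, then $\rho(W)>\alpha$ by (M1).

Fix $k\ge1$. Let $\sigma(\alpha)\le1$ be the least member of $\Gamma(\tau_k(\alpha))$ above $\alpha$. The sets $\Gamma(\tau_j(\alpha))$ increase with $j$, so for $j\le k$ none of them meets $(\alpha,\sigma(\alpha))$. By induction on $j$,
$$\tau_k\text{ is constant on }[\alpha,\sigma(\alpha)).\tag{3}$$

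**Proposition 9.** *Let $r\in(0,1)$ satisfy $\tau_k(r)=r$. For some $\eta>0$, the following holds on the set $\Omega$ of irrationals in $(r,r+\eta)$. There are uniformly definable sets $W_\alpha\subseteq M_\alpha$, and a function $K$ all of whose positive integer powers are codable, such that*
$$\rho(W_\alpha)=\sigma(\alpha)\quad\text{and}\quad |W_\alpha|\le K(\alpha).$$

*Proof.* **Constants.** Write $r=p/q$ in lowest terms. Let $\ell$ be least with $\tau_\ell(r)=r$, so $1\le\ell\le k$.

Choose a multiple $E$ of $q$ so large that the following holds. Whenever $r<\alpha<(1+r)/2$ and integers $h,e$ satisfy $e\ge E$ and $|h-\alpha e|\le2k+1$, we have $h>0$, $e\ge h+3$ and $h>2\lceil e/h\rceil$.

Using Lemma 3(b), choose $\eta$ such that $\tau_\ell=r$ on $[r,r+\eta)$, $\eta<(1-r)/2$, and $4E^3\eta<r$. For $\alpha\in\Omega$ put $\theta=E(\alpha-r)$. Then $\theta<\alpha/h^2$ whenever $1\le h\le2E$.

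The number $r+1/(Eq)$ belongs to $\Gamma(r)$ and exceeds $\alpha$. So $\tau_{\ell+1},\dots,\tau_k$ and $\sigma(\alpha)$ all lie in $(r,r+1/(Eq)]$. Their denominators are therefore at least $E$.

Put $(v_\ell,e_\ell)=(rE,E)$, and $(v_j,e_j)=(p_j,q_j)$ for $\ell<j\le k$. Put $\omega_j=e_j(\alpha-\tau_j)$. By Lemma 3(c),
$$\theta=\omega_\ell>\omega_{\ell+1}>\dots>\omega_k,\qquad e_{j+1}\le\frac{2}{\alpha-\tau_j}=\frac{2e_j}{\omega_j}\quad(\ell\le j<k).\tag{4}$$

We construct recognizable links $L_j$ of type $(v_j,e_j)$, and hence of weight $\omega_j$, for $\ell\le j\le k$. Lemma 4(i) with the empty list gives $L_\ell$. Its graph does not depend on $\alpha$, so it is recognizable.

**A greedy expansion.** Suppose $L_\ell,\dots,L_j$ have been constructed. Let $a,b$ be integers with
$$b\ge E,\qquad b(\alpha-\tau_j)\le2,\qquad |a-\alpha b|\le1.\tag{5}$$
Successive division by $e_j,e_{j-1},\dots,e_\ell$ gives
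$$b-E=m_je_j+\dots+m_\ell e_\ell+e',\qquad 0\le e'<E,$$
with nonnegative integers $m_i$ such that $m_je_j\le b$ and $m_ie_i<e_{i+1}$ for $i<j$. By (4) and (5), each $m_i\omega_i$ is at most $2$. So the list containing $m_i$ links $L_i$ for each $i$ has total weight $w\le2k$.

Put $e=E+e'$ and $h=a-\sum_i m_iv_i$. Then
$$h-\alpha e-w=a-\alpha b.$$
Thus $|h-\alpha e|\le2k+1$, and $h<e<2E$. The general hypotheses of Lemma 4 hold, with $\Delta=a-\alpha b$. The assembled graph has $a$ non-root vertices and $b$ edges, and its core has at most $2E+3$ vertices. Moreover, (4) and (5) give
$$b\le E(2/\omega_j)^k.\tag{6}$$
By Proposition 7 applied to $L_j$, every positive integer power of the right side is codable.

**The next link.** If $j<k$, take $(a,b)=(v_{j+1},e_{j+1})$. This satisfies (5), and $\Delta=-\omega_{j+1}$. By (4), Lemma 4(i) applies and gives $L_{j+1}$. It has at most $b+3$ vertices, so it is recognizable by (6) and Proposition 8(ii).

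**The final graph.** If $j=k$, write $\sigma(\alpha)=a/b$ in lowest terms. Then $a-b\tau_k\le1$, so $0<a-\alpha b\le1$ and $b(\alpha-\tau_k)\le1$. Thus (5) holds with $\Delta>0$. Lemma 4(ii) and Proposition 8(i) give $W_\alpha$, with $K=E(2/\omega_k)^k$. ∎

## 6. Sufficiency

Let $f$ satisfy the four conditions. Take $k$ as in (L); we may assume $k\ge1$.

**Proposition 10.** *If $r\in(0,1)$ and $\tau_k(r)=r$, then some sentence $A$ satisfies $f_A=f$ on an interval $(r,r+\eta)$.*

*Proof.* Take $\Omega$, $W_\alpha$ and $K$ from Proposition 9, and let $\chi(x;\bar y)$ define the sets $W_\alpha$. Call any set defined by an instance of $\chi$ a *candidate*. A candidate with unintended parameters may be infinite, so the sentence must test its parameters.

By (C), there is a second-order sentence $\Phi$ that holds in a finite graph $W$ with an edge exactly when $\rho(W)\le1$ and $f^-(\rho(W))=1$. There are also second-order sentences comparing the values of $\rho$ for two graphs, when the vertex set of one is a subset of that of the other. By padding, assume that all relation variables quantified in these sentences have the same arity $s$.

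Since $K^s$ is codable, there is a formula $\varphi(\bar x;\bar z)$ whose instances define all subsets of $W_\alpha^s$. Call a candidate $W$ *full* if it contains an edge and the family
$$\{\varphi(M;\bar z)\cap W^s:\ \bar z\text{ in }M\}$$
contains $\emptyset$ and is closed under adding one tuple of $W^s$. Fullness is a first-order property of the parameters of $W$, and $W_\alpha$ is full.

If $W$ is full, then $\varphi$ shatters every finite subset of $W^s$. By (M5), for each fixed $\alpha$ the full candidates are finite and of bounded size. On a full candidate, quantification over $\bar z$ therefore simulates quantification over all $s$-ary relations. In particular, "$W\models\Phi$" is first-order for full $W$.

Next we compare two full candidates $W,W'$. Since $K$ is codable, there is a formula $\psi$ whose instances include all binary relations of size at most $K$ on a union of two finite candidates. Say that $W'$ *beats* $W$ if

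- some instance of $\psi$ defines an injection from one of the two sets into the other, and
- $\rho(W')<\rho(W)$.

This is first-order. The injection transports one graph into the other vertex set, which is full, and there the second-order comparison can be simulated. If $\min(|W|,|W'|)\le K$, the first requirement always holds.

Let $A$ say:

> Some full candidate satisfies $\Phi$ and is beaten by no full candidate.

Fix $\alpha\in\Omega$. Full candidates have only finitely many values of $\rho$, so an unbeaten one exists. Any unbeaten $W$ is in particular not beaten by $W_\alpha$. Since $|W_\alpha|\le K$, it follows that
$$\alpha<\rho(W)\le\rho(W_\alpha)=\sigma(\alpha).$$
By (3) and (L), $f^-(\rho(W))=f(\alpha)$. Hence $M_\alpha\models A$ if and only if $f(\alpha)=1$. Now apply (M4). ∎

**Completion of the proof of sufficiency.** For each rational $x\in(0,1]$ and each $x=1+1/j$, some sentence has limit $1$ exactly when $\alpha<x$. Indeed, apply the Erdős–Rényi theorem to the graph on $\mathbb Z_h$ from Lemma 4, to a triangle, or to a path with $j$ edges. We can therefore combine finitely many sentences on intervals with these endpoints.

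By (D) and (S), it remains to treat an interval $[x_0,1]$ with $x_0>0$. Let $x$ be a point of it.

- If $\tau_k(x)<x$, then $f$ is constant near $x$ by Lemma 3(b).
- If $\tau_k(x)=x$, then $x$ is rational and $f$ is constant just to its left. If also $x<1$, Proposition 10 gives a sentence for an interval just to its right.

So every $x\in[x_0,1]$ has a neighbourhood in $(0,1]$, with rational endpoints, on which $f$ is given by a sentence. Choose a finite subcover and combine the sentences. ∎

## 7. Necessity

This direction is due to Spencer and Tardos. The proof below uses the look-ahead method of [Sp2]. Let $A$ be in prenex form with $d\ge1$ quantifiers.

**Conditions (D) and (S).** For $\alpha<1/d$, the usual extension axioms over fewer than $d$ vertices hold with probability tending to $1$. They decide $A$, which gives (D).

For $\alpha>2$, the graph has no edges with probability tending to $1$. For $1+\frac1{j+1}<\alpha<1+\frac1j$, its components are the trees with at most $j$ edges, each occurring a number of times that tends to infinity in probability [ER]. This decides $A$ on each such interval. Finite trees fall into finitely many classes under equivalence for sentences of depth $d$, and all classes occur once $j$ is large. The componentwise Ehrenfeucht game then shows that the answer is the same for all large $j$. This gives (S).

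**Bounded closures.** Call $X$ *$t$-closed* if $\delta(Y/X)\ge0$ whenever $|Y|\le t$. Starting from $X$, repeatedly add an inclusion-minimal set of at most $t$ vertices with negative $\delta$ over the current set. As in Lemma 5, each added set lies in every $t$-closed superset of $X$. The process stops by (M2), and gives the least $t$-closed superset $\operatorname{cl}_t(X)$. The same definition applies inside a finite graph.

Suppose $0\le\lambda<\alpha$, and every fraction $v/e<\alpha$ with $1\le v\le t$ is at most $\lambda$. Then $|Z|-\lambda e(Z)$ does not increase as the current set $Z$ grows. Together with (M1), this gives, in $M$,
$$|\operatorname{cl}_t(X)|\le|X|\,\frac{\alpha}{\alpha-\lambda}.\tag{7}$$

**A finite game.** Call integers $0=t_0\le\dots\le t_d$ *adequate* for $\alpha$ if $|\operatorname{cl}_{t_i}(X)|\le t_{i+1}$ for all $i<d$ and all $X\subseteq M_\alpha$ with $|X|\le d$.

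After $i$ moves, the position is a finite graph $C$ with marked vertices $\bar x=(x_1,\dots,x_i)$. The initial position is empty. Write $u=t_{d-i}$ and $t=t_{d-i-1}$. The player who owns the next quantifier chooses a graph $B$ in which $C$ is a closed induced subgraph, with $|B\setminus C|\le u$, and a vertex $y\in B$. The new position is $\operatorname{cl}_t(\bar xy)$, computed in $B$. After $d$ moves, the quantifier-free part of $A$ decides the winner.

Suppose the sequence is adequate and $C=\operatorname{cl}_u(\bar x)$ in $M$. We claim that the possible next positions are, up to isomorphism, exactly the sets $\operatorname{cl}_t(\bar xy)$ computed in $M$, for $y\in M$.

Given $y\in M$, take $B=C\cup\operatorname{cl}_t(\bar xy)$. This is a legal move, because it adds at most $u$ vertices and $C$ is $u$-closed.

Conversely, given a legal $B$, take a finite closed $F\supseteq C$. Let $B'$ be the union of $F$ and $B$, disjoint over $C$ and with no further edges. Then $F$ is closed in $B'$, so by (M3) we may regard $B'$ as closed in $M$. For $Y\subseteq M\setminus B$ with $|Y|\le t$,
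$$\delta(Y/B)\ge\delta(Y\cap B'/C)+\delta(Y\setminus B'/B')\ge0.$$
So $B$ is $t$-closed in $M$, and the two closures agree. This proves the claim.

Consequently $M_\alpha\models A$ if and only if the existential player wins. The rules depend on $\alpha$ only through which fractions $v/e$ with $1\le v\le t_d$ lie below $\alpha$.

**Condition (L).** Let $k=2d^2$, and suppose $\tau_k(\alpha)=\tau_k(\beta)$ for irrationals $\alpha,\beta\in(0,1)$. By Lemma 3(a), they share $\tau_0,\dots,\tau_k$. Put $t_0=0$ and, with $j=2di$,
$$t_{i+1}=\max\left(t_i,\left\lfloor\frac{d\,\tau_{j+1}}{\tau_{j+1}-\tau_j}\right\rfloor\right).$$
Let $\gamma\in\{\alpha,\beta\}$. We show by induction that every fraction $v/e<\gamma$ with $1\le v\le t_i$ is at most $\tau_{2di}$.

This is vacuous for $i=0$. For $v/e<\gamma$ with $t_i<v\le t_{i+1}$, Lemma 3(c) gives
$$v-e\tau_j\le v\,\frac{\gamma-\tau_j}{\gamma}\le2d.$$
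The definition of the approximations now gives $(v-2d+n)/e\le\tau_{j+n}$ successively for $n=0,\dots,2d$. This completes the induction.

By (7) with $\lambda=\tau_j$, the sequence $(t_i)$ is adequate for both $\alpha$ and $\beta$. Any fraction with numerator at most $t_d$ that lies below one of them is at most $\tau_k$, so it lies below both. The two games coincide, and $f_A(\alpha)=f_A(\beta)$.

**Condition (C).** Given $1\le a\le b$, put $t_0=0$ and $t_{i+1}=d(bt_i+2)$. A fraction $v/e<a/b$ with $v\le t$ is at most $\frac ab\left(1-\frac1{bt+1}\right)$. By (7), the sequence is adequate for all $\alpha<a/b$ sufficiently close to $a/b$. For such $\alpha$, the relevant comparisons $v/e<\alpha$ agree with $v/e<a/b$.

The game has $d$ moves, each of size polynomial in $b$. Closedness, and being the least $t$-closed superset, can be checked with a bounded number of quantifiers over subsets. So deciding the winner is in PH. This proves (C) and completes the proof of Theorem 1. ∎

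## 8. Proof of Corollary 2

Necessity follows from (D), (L) and Lemma 3(b).

For the converse, we may assume $S\ne\emptyset$, so $k\ge1$. Choose $m$ with $1/m<\inf S$. Define
$$f(\alpha)=\lfloor1/\varepsilon_k\rfloor\bmod2\quad\text{for }1/m<\alpha<1,$$
and $f(\alpha)=0$ elsewhere. Conditions (D) and (S) are clear.

We have $1/m\in\Gamma(0)$, and $\varepsilon_k>1/n$ if and only if $\tau_{k+1}\ge\tau_k+1/(nq_k)$. So $\tau_{k+1}$ determines $f$ on $(0,1)$, and (L) holds.

For $\alpha$ just below $a/b$, Lemma 3(c) gives $q_{j+1}\le3bq_j$. Exhaustive search therefore computes $\tau_1,\dots,\tau_k$ and $f^-(a/b)$ in time polynomial in $b$. Thus (C) holds, and $f=f_A$ for some sentence $A$.

Call the least $\ell$ with $\tau_\ell(x)=x$ the *level* of $x$. If $x\in(1/m,1)$ has level $k$, then $\tau_k=x$ just to the right of $x$. There $\lfloor1/\varepsilon_k\rfloor$ takes all sufficiently large values, so $x$ is a jump.

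If $x=p/q\in(1/m,1)$ has level $\ell<k$, then by Lemma 3(b) the points $x+1/(nq)$ have level $\ell+1$ for all large $n$. The set of jumps is closed, so downward induction on the level shows that every point of $S$ is a jump. ∎
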